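\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,tikz,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tQ}{\tilde{Q}}
\tikzset{nodal/.style={circle,draw,fill=black,inner sep=0pt,minimum width=4pt}}

\title[Enriques surfaces of zero entropy: a short proof]{A short proof of the classification of Enriques surfaces of zero entropy}
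\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (14J27 14J50)}
\keywords{Enriques surface, automorphism group, entropy, genus one fibration, root lattice}

\begin{document}

\begin{abstract}
Martin, Mezzedimi and Veniani classified the Enriques surfaces whose automorphism group is infinite and virtually abelian. We deduce their theorem, in all characteristics at once, from one formula for translations and the geometry of the lattice $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a very general complex Enriques surface form a subgroup of finite index in the orthogonal group of $U\oplus E_8$ \cite{BP,Nikulin}. Surfaces containing $(-2)$-curves can have far fewer automorphisms, and those with only finitely many are listed in \cite{KKM,Kondo,Martin,Nikulin}.

The next case is that of an infinite, virtually abelian group. The first examples are due to Barth and Peters \cite{BP}, and Mukai outlined why there are no others over $\mathbb{C}$ (see \cite[Section~1]{MMV}). Martin, Mezzedimi and Veniani \cite{MMV} solved the problem in every characteristic. The purpose of this article is to give a simpler proof of their theorem.

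Following \cite{MMV}, an Enriques surface has \emph{type} $\tA_7$, $\tE_6$ or $\tD_6\oplus\tA_1$ if the corresponding graph below is the dual graph of a set of $(-2)$-curves on it.
\[
\begin{tikzpicture}[scale=0.55]
  \foreach \i in {0,...,7} \node (R\i) at (45*\i:2) [nodal] {};
  \node (A) at (0.8,0) [nodal] {};
  \node (B) at (-0.8,0) [nodal] {};
  \draw (R0)--(R1)--(R2)--(R3)--(R4)--(R5)--(R6)--(R7)--(R0) (R0)--(A) (R4)--(B);
  \node at (0,-3) {(type $\tA_7$)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}
  \node at (0,0) [nodal] {};
  \foreach \a in {90,210,330} {
    \draw (0,0)--(\a:1.5);
    \foreach \r in {0.5,1,1.5} \node at (\a:\r) [nodal] {};
  }
  \node at (0,-1.3) {(type $\tE_6$)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.6]
  \foreach \i in {1,...,7} \node (C\i) at (\i,0) [nodal,label=below:$c_{\i}$] {};
  \foreach \i in {2,4,6} {
    \node (D\i) at (\i,1) [nodal,label=above:$d_{\i}$] {};
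    \draw (C\i)--(D\i);
  }
  \node (D7) at (8,0) [nodal,label=above:$d_7$] {};
  \draw (C1)--(C7);
  \draw[double,double distance=2pt] (C7)--(D7);
  \node at (4.5,-2) {(type $\tD_6\oplus\tA_1$)};
\end{tikzpicture}
\]
The first graph is an $8$-cycle with leaves at two opposite vertices, and the second has three arms of length~$3$. The third is a chain $c_1,\dots,c_7$ with $d_i.c_i=1$ for $i=2,4,6$ and $d_7.c_7=2$.

\begin{theorem}[{\cite[Theorem~1.1]{MMV}}]\label{thm:main}
For an Enriques surface $X$ over an algebraically closed field of any characteristic, with $\Aut(X)$ infinite, the following conditions are equivalent:
\begin{enumerate}
\item $\Aut(X)$ is virtually abelian.
\item $\Aut(X)$ is virtually solvable.
\item $X$ has type $\tA_7$, $\tE_6$ or $\tD_6\oplus\tA_1$.
\end{enumerate}
\end{theorem}

The proof in \cite{MMV} draws on several earlier classifications. An invariant genus~$1$ fibration is obtained from the classification of Enriques surfaces with finite automorphism group. The other fibrations are controlled through the tables of extremal rational elliptic and quasi-elliptic surfaces. The implication (3)~$\Rightarrow$~(1) is proved for each type separately, using K3 covers, numerically trivial involutions and the known conductrices in characteristic~$2$.

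None of this is needed here. Besides the finiteness of the group of numerically trivial automorphisms, we use only the textbook facts recalled in Section~\ref{sec:prelim}, and we never distinguish between characteristics or between elliptic and quasi-elliptic fibrations. The exact automorphism groups and the numbers of moduli, which \cite{MMV} determines in addition to Theorem~\ref{thm:main}, are not discussed.

\begin{remark}
The plan of Section~\ref{sec:class}, which is to compare the invariant half-fiber with a half-fiber meeting it once, comes from \cite[Section~4]{MMV}. Lemma~\ref{lem:split} reproves statements found there without the tables, and our last step reads off the graphs essentially as is done there. The new step in that section is Proposition~\ref{prop:large}: it chooses the second half-fiber so that only two kinds of fiber have to be examined.
\end{remark}

\begin{remark}
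Brandhorst, Martin and Schnieders \cite[Theorem~3.4]{BMS}, building on work of Coble and Allcock \cite{Allcock}, show that the whole $2$-congruence subgroup is induced by automorphisms up to reflections in $(-2)$-curves. This contains our Corollary~\ref{cor:T}, although we do not use their result. They compare bielliptic involutions with lattice isometries through discriminant groups, and Proposition~\ref{prop:translation} is the analogous comparison for translations. The link between translations and transvections is classical for Halphen surfaces (see \cite{CD}). The coordinates of Section~\ref{sec:coord} are the usual ones at a cusp, as in \cite[Chapter~27]{CS}. The proof of Theorem~\ref{thm:examples} is a direct substitute for Vinberg's finite volume criterion \cite{Vinberg}; for the first two types, the polyhedra behind it occur in \cite{Kondo} and \cite{KKM}.
\end{remark}

In Section~\ref{sec:prelim}, we compute the action of translations on $\Num(X)$ and deduce that an infinite, virtually solvable automorphism group preserves a fibration. Section~\ref{sec:examples} proves (3)~$\Rightarrow$~(1), and Section~\ref{sec:class} proves (2)~$\Rightarrow$~(3).

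\section{Preliminaries}\label{sec:prelim}

Let $X$ be an Enriques surface and $L=\Num(X)\cong U\oplus E_8$, with $E_8$ negative definite. We identify $(-2)$-curves with their classes. Let $\Gamma$ be the image of $\Aut(X)\to\mathrm{O}(L)$. The kernel of this map is finite \cite[Proposition~2.1]{DM}.

A \emph{root} is a vector $r\in L$ with $r^2=-2$, and $\sigma_r(v)=v+(v.r)r$ is its reflection. Let $W$ be the group generated by the reflections in $(-2)$-curves, and $\Phi$ the set of roots that are $W$-equivalent to a $(-2)$-curve. Let $\cI$ be the set of primitive isotropic vectors of $L$ in the closed positive cone.

\subsection{Genus 1 fibrations}
The following facts are standard; see \cite[Chapters~2 and~4]{CDL}, and \cite[Theorem~4.10.3]{CDL} for (F3).
\begin{itemize}
\item[(F1)] The nef cone is a chamber for $W$, so $W$ and $\Gamma$ generate a semidirect product $W\rtimes\Gamma$, which preserves $\Phi$. Each element of $\Phi$ is effective up to sign. The $W$-orbit of $u\in\cI$ contains a unique nef class $\bar u$, and $u-\bar u$ is effective or zero.
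\item[(F2)] The nef elements of $\cI$ are the \emph{half-fiber classes}. Such a class $e$ defines a genus~$1$ fibration whose fibers, the \emph{fibers of $e$}, have class $2e$. A reducible fiber has the form $m\delta$, where $\delta$ is the fundamental cycle of an affine Dynkin diagram of $(-2)$-curves. It is \emph{simple} ($m=1$) or \emph{double} ($m=2$, and then $\delta$ is a half-fiber). Every affine Dynkin diagram of $(-2)$-curves arises in this way. Each root in $\Phi\cap e^\perp$ is an integral combination of the components of a single fiber.
\item[(F3)] A fibration has at most two double fibers. The singular half-fibers on $X$ are either all multiplicative or all additive. In particular, half-fibers of types $\tA_7$ and $\tE_7$ do not occur on the same surface.
\end{itemize}
A component of $m\delta$ is \emph{simple} if its coefficient in $\delta$ is~$1$. Let $V_e\subseteq e^\perp$ be the lattice generated by $e$ and the components of its reducible fibers, and let $W_e$ be generated by the reflections in these components. A fiber with $n+1$ components contributes $n$ to the rank of $V_e/\Z e$. This rank is at most $8$, and $e$ is \emph{extremal} if it equals~$8$.

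\subsection{Euclidean coordinates}\label{sec:coord}
Given $u\in\cI$, choose $e_0\in\cI$ with $e_0.u=1$, so that $L=\langle u,e_0\rangle\oplus E_8$. For $z\in E_8\otimes\R$, put $|z|^2=-z^2$ and
\[
e_z=e_0+z+\tfrac12|z|^2u,\qquad r_z=e_z-u.
\]
These are all the real vectors of square $0$, respectively $-2$, whose product with $u$ is~$1$. They lie in $L$ exactly when $z\in E_8$. We speak of \emph{coordinates at $u$ with origin $e_0$}. We have
\begin{equation}\label{eq:products}
e_y.e_z=\tfrac12|y-z|^2,\qquad r_y.e_z=\tfrac12|y-z|^2-1,\qquad r_y.r_z=\tfrac12|y-z|^2-2 .
\end{equation}
For $x\in u^\perp\subset L$, the Eichler transvection along $2x$ is
\[
T_{u,x}(v)=v+2(v.u)x-2\bigl(v.x+(v.u)x^2\bigr)u .
\]
The map $x\mapsto T_{u,x}$ is a homomorphism from $u^\perp/\Z u\cong E_8$ to the stabilizer of $u$ in $\mathrm{O}(L)$, and $T_{u,x}(e_z)=e_{z+2x}$ for $x\in E_8$. The full stabilizer is $E_8\rtimes\mathrm{O}(E_8)$.

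We need three properties of $E_8$, where \emph{norm} means $|z|^2$.
\begin{itemize}
\item[(E1)] Every point of $E_8\otimes\R$ has distance at most $1$ from $E_8$, with equality only at certain rational points.
\item[(E2)] There are $240$ roots and $2160$ vectors of norm $4$, and each of the latter is a sum of two orthogonal roots in seven ways. Every vector of norm $\equiv2\pmod4$ is congruent to a root modulo $2E_8$. The maximal totally singular subspaces of $E_8/2E_8$, for the form $\frac12|z|^2 \bmod 2$, have dimension~$4$.
\item[(E3)] If $\chi\colon E_8\to\Z/2\Z$ is a non-zero homomorphism, then the roots $\alpha$ with $\chi(\alpha)=1$ span $E_8\otimes\Q$.
\end{itemize}
For (E1) and (E2), see \cite{CS}. The span in (E3) is non-zero and stable under the reflection in each root, whatever the value of $\chi$ on that root, and the Weyl group of $E_8$ acts irreducibly.

\subsection{Translations}
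Let $m\delta$ be a reducible fiber of a half-fiber class $e$. Its components generate a lattice $\tQ$, and $Q=\tQ/\Z\delta$ is an irreducible root lattice in $e^\perp/\Z e\cong E_8$. Let $M$ be the cokernel of the map $\tQ\to\Hom(\tQ,\Z)$ given by the intersection form. Evaluation at $\delta$ defines a map $M\to\Z$ with kernel $Q^\vee/Q$. The linear forms $c^\vee$ dual to the simple components $c$ represent each element of the preimage of $1$ exactly once \cite[Chapter~VI, \S2]{Bourbaki}. Thus, $Q^\vee/Q$ acts simply transitively on the simple components. For $x\in e^\perp$, we write $[x]$ for its class in $Q^\vee/Q$.

\begin{proposition}\label{prop:translation}
Let $e$ be a half-fiber class and $x\in e^\perp$. There is an automorphism $t$ of $X$ preserving each fiber of $e$ such that:
\begin{enumerate}
\item $t_*v\equiv v+2(v.e)x \pmod{V_e}$ for all $v\in L$.
\item $t$ acts as $m[x]$ on the simple components of each reducible fiber $m\delta$.
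\item $t_*=wT_{e,x}$ for some $w\in W_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be a divisor of class $x$. It has degree $0$ on the generic fiber $C$, whose smooth locus is a torsor under $\Pic^0_C$. Translation by $D|_C$ is a birational self-map $t$ of the minimal surface $X$, hence an automorphism. For every Cartier divisor $Z$ on $C$, also after a field extension,
\begin{equation}\label{eq:translation}
t(Z)\sim Z+(\deg Z)\,D|_C .
\end{equation}
Indeed, this can be checked over an algebraic closure. There, the Picard group is generated by smooth points, for which \eqref{eq:translation} is the definition of $t$. A divisor of class $v$ has degree $2(v.e)$ on $C$, so (1) follows.

For (2), pass to the complete local ring of the base at the given fiber. There, we find a horizontal prime divisor $Z$ that meets a given simple component $c$ transversally in one point and meets no other component. It has degree $m$. By \eqref{eq:translation}, $t(Z)-Z-mD$ is linearly equivalent to a combination of components of the fiber. Intersecting with these components gives $t(c)^\vee=c^\vee+m[x]$ in $M$.

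For (3), note that $T=T_{e,x}$ sends a component $c$ of $m\delta$ to $c-m(c.x)\delta$. So $T$ preserves $\tQ$, and it acts on the linear forms with value $1$ at $\delta$ as the translation by $mx$. The affine Weyl group of the fiber is transitive on alcoves and acts trivially on $M$. Hence, there is $w\in W_e$ such that $wT$ permutes the components of every reducible fiber, acting as $m[x]$ on the simple ones. A symmetry of an affine Dynkin diagram is determined by its action on the simple components. By (1) and (2), the isometry $g=t_*^{-1}wT$ is therefore trivial on $V_e$ and on $L/V_e$. It follows that $gv-v\in V_e\cap V_e^\perp=\Z e$ for all $v$. If $v.e\neq0$, then $(gv)^2=v^2$ forces $gv=v$. Thus, $g=1$.
\end{proof}

\begin{corollary}\label{cor:T}
For all $u\in\cI$ and $x\in u^\perp$, we have $T_{u,x}\in W\rtimes\Gamma$. If $r\in\Phi$ and $r'$ is a root with $r'\equiv r\pmod{2L}$ and $r.u=r'.u=1$, then $r'$ lies in $\Phi$ and is effective.
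\end{corollary}

\begin{proof}
Conjugation by $W$ reduces the first claim to the case where $u$ is nef. For the second, we have $r=r_z$ and $r'=r_{z+2x}=T_{u,x}(r)$ in coordinates at $u$. So $r'\in\Phi$. Moreover, $r'$ is effective if $u$ is nef, by (F1). For general $u$, effectivity is to be understood after moving $u$ to $\bar u$; we only use it for nef $u$.
\end{proof}

\subsection{Entropy}\label{sec:entropy}
The group $\Gamma$ acts discretely on the hyperbolic space of $L$, and, like every subgroup of $\mathrm{GL}_{10}(\Z)$, it has a torsion-free subgroup of finite index. An element $\gamma\in\Gamma$ of infinite order is either \emph{parabolic}, and fixes exactly one isotropic ray, which is rational, or \emph{hyperbolic}, and fixes exactly two, which are irrational (cf. \cite[\S4.7]{Ratcliffe}). These rays are nef, being limits of ample rays. If $u\in\cI$ is not fixed by $\gamma$, then the sequence $u.\gamma^nu$ is unbounded. The surface $X$ has \emph{zero entropy} if $\Gamma$ has no hyperbolic element.

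If $\Gamma$ is virtually solvable, then it is elementary \cite[Theorem~5.5.10]{Ratcliffe}, so it preserves the set of fixed isotropic rays of each of its elements of infinite order \cite[\S5.5]{Ratcliffe}.

\begin{proposition}\label{prop:fixed}
If $\Aut(X)$ is infinite and virtually solvable, then $\Gamma$ fixes a non-extremal half-fiber class.
\end{proposition}

\begin{proof}
Choose $\gamma\in\Gamma$ of infinite order. If it is parabolic, then its fixed ray is spanned by a half-fiber class $f$, which is fixed by $\Gamma$. A power of $\gamma$ is trivial on $V_f$, and only the identity of $\mathrm{O}(L)$ is trivial on $f^\perp$. So $f$ is not extremal.

Suppose that $\gamma$ is hyperbolic. Then $\Gamma$ preserves the plane $P$ spanned by two nef isotropic vectors $\xi,\xi'$ on irrational rays. Consider the homomorphism
\[
\varphi\colon W\rtimes\Gamma\longrightarrow\Gamma\longrightarrow\mathrm{O}(P).
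\]
For $u\in\cI$, the orthogonal projection of $\bar u$ to $P$ has positive square, since $\bar u.\xi>0$ and $\bar u.\xi'>0$. Its stabilizer in $\mathrm{O}(P)$ is $\{1,\rho_u\}$ for a reflection $\rho_u$. If $g\in W\rtimes\Gamma$ fixes $u$, then its image in $\Gamma$ fixes $\bar u$, so $\varphi(g)\in\{1,\rho_u\}$. In particular, $\varphi(T_{u,x})=\rho_u^{\chi_u(x)}$ for a homomorphism $\chi_u\colon u^\perp/\Z u\to\Z/2\Z$.

We claim that for each $u\in\cI$ there is $v\in\cI$ with $u.v=1$, $\chi_v\neq0$ and $\rho_v\neq\rho_u$. The claim is invariant under $W$, so let $u$ be nef. In coordinates at $u$, we have $\xi=(\xi.u)e_y$ with $y$ irrational. By (E1) and \eqref{eq:products}, some $v=e_z\in\cI$ satisfies $\xi.v<\frac12\,\xi.u$. Now use coordinates at $v$ with origin $u$. Since every point is within distance $2$ of $2E_8$, there is $x\in v^\perp$ with
\[
\xi.\overline{T_{v,x}(u)}\ \le\ \xi.T_{v,x}(u)\ \le\ 2\,\xi.v\ <\ \xi.u .
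\]
The image of $T_{v,x}$ in $\Gamma$ sends $u$ to $\overline{T_{v,x}(u)}$, so it moves the projection of $u$ to $P$. Thus, $\varphi(T_{v,x})\notin\{1,\rho_u\}$, which proves the claim.

Applying the claim twice, we find $u,v\in\cI$ with $u.v=1$, $\rho_u\neq\rho_v$ and $\chi_u,\chi_v\neq0$. View both characters on $\langle u,v\rangle^\perp\cong E_8$. By (E3), this lattice has non-orthogonal roots $\beta,\beta'$ with $\chi_u(\beta)=\chi_v(\beta')=1$. One of $\beta$, $\beta'$, $\beta\pm\beta'$ is then a root $\alpha$ with $\chi_u(\alpha)=\chi_v(\alpha)=1$. The transvection $T_{v,-\alpha}$ sends $u+v+\alpha\in\cI$ to $u+v-\alpha$, and $T_{u,\alpha}$ sends it back. Hence, $\varphi(T_{u,\alpha}T_{v,-\alpha})=\rho_u\rho_v$ is the identity or a reflection. This is impossible for a product of two distinct reflections.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, $X$ has one of the three types. We show that a certain half-fiber has bounded intersection with all the others.

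Let $B$ be the set of curves in the defining graph, with $d_7$ omitted in the third type, so that $B$ has ten elements. The \emph{tips} are the vertices of valency $1$ in $B$ other than $d_4$. Deleting a vertex that is not a tip leaves one of the following negative semidefinite diagrams:
\[
\begin{array}{ll}
\text{type }\tA_7: & \tE_7+A_1,\quad \tE_8,\quad \tD_8;\\[2pt]
\text{type }\tE_6: & \tE_7+A_1,\quad A_7+A_2,\quad 3A_3;\\[2pt]
\text{type }\tD_6\oplus\tA_1: & \tD_6+2A_1,\quad D_6+A_3,\quad 2D_4+A_1,\quad \tD_8.
\end{array}
\]
The first entry of each row is obtained by deleting the neighbor $n$ of a tip $v$. Let $\delta_v$ be the fundamental cycle of its affine part. It is orthogonal to $B\setminus\{n\}$, and $\delta_v.n$ equals $2$ in the first two types and $1$ in the third. It follows that $B$ is a basis of $L\otimes\Q$. Let $(v^*)_{v\in B}$ be the dual basis. For a tip $v$, the vector
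\begin{equation}\label{eq:av}
a_v:=2v^*=\frac{\delta_v}{\delta_v.n}-v
\end{equation}
has square $-2$.

Let $B_1$ be the set of all tips in the first two types, and $B_1=\{d_2,d_6\}$ in the third. Then $B\setminus B_1$ is a diagram of type $\tA_7$, $\tE_6$ or $\tE_7$, respectively. Let $f$ be the half-fiber class of the fibration it defines.

\begin{lemma}\label{lem:tips}
After possibly exchanging the names of $c_1$ and $d_2$, the following hold:
\begin{enumerate}
\item If $v\in B_1$, then $v.f=1$ and $a_v\in L$.
\item If $v$ is a tip outside $B_1$, then $a_v.f=1$ and $a_v\in\Phi\cap\Z B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two types, the fundamental cycle of $B\setminus B_1$ meets each tip once, so it equals $f$, and it remains to see that $a_v\in L$. In type $\tA_7$, the cycle $\delta_v$ is not a half-fiber by (F3), so $\delta_v\in 2L$. In type $\tE_6$, the curves of $B\setminus B_1$ and one tip other than $v$ generate $U\oplus E_6$, whose orthogonal complement is $A_2$. This complement contains $2a_v$, and every vector of square $-8$ in $A_2$ is twice a root.

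In the third type, $a_v\in\Z B$ by \eqref{eq:av}. The seven disjoint curves $c_1,c_3,c_5,c_7,d_2,d_4,d_6$ span an isotropic subspace of $L/2L$, which has dimension at most $5$. So the subsets of these curves with sum in $2L$ form an $\mathbb{F}_2$-vector space of dimension at least $2$. Such a subset, if non-empty, has four elements because $L$ is even, and it contains an even number of neighbors of each of $c_2,c_4,c_6$. The candidates are
\[
\{c_1,d_2,d_6,c_7\}\qquad\text{and}\qquad\{x,c_3,c_5,y\}\quad\text{with } x\in\{c_1,d_2\},\ y\in\{d_6,c_7\}.
\]
Hence, two subsets of the second kind occur, and their symmetric difference is the first candidate. After renaming, they are $\{c_1,c_3,c_5,c_7\}$ and $\{d_2,c_3,c_5,d_6\}$. This means that the fundamental cycles of the $\tE_7$-diagrams $B\setminus\{d_2,d_6\}$ and $B\setminus\{c_1,c_7\}$ lie in $2L$. The first cycle is therefore $2f$, which gives all the stated products with $f$. The second equals $a_{c_1}+a_{c_7}$, as one sees by intersecting with $B$. Since $a_{c_7}=d_7\in\Phi$, Corollary~\ref{cor:T} yields $a_{c_1}\in\Phi$.
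\end{proof}

\begin{theorem}\label{thm:examples}
If $X$ has type $\tA_7$, $\tE_6$ or $\tD_6\oplus\tA_1$, then $h.f$ is bounded as $h$ ranges over all half-fiber classes. Consequently, $X$ has zero entropy and $\Aut(X)$ is virtually abelian.
\end{theorem}

\begin{proof}
Let $A\subseteq\mathrm{O}(L)$ be generated by the reflections $\sigma_{a_v}$ with $v\in B_1$. Such a reflection sends $v$ to $v+2a_v$ and fixes the rest of $B$. Hence, each $g\in A$ fixes $f$ and the curves in $B\setminus B_1$, and $g(b)\equiv b\pmod{2L}$ for $b\in\Z B$. By Lemma~\ref{lem:tips} and Corollary~\ref{cor:T}, applied to the nef class $f$, the class $g(v)$ is effective for all $v\in B$, and so is $g(a_v)$ for every tip $v\notin B_1$.

Given $h$, choose $g\in A$ minimizing the non-negative integer $\sum_{v\in B}h.g(v)$, and put $u=g^{-1}(h)\in\cI$. Then $u.v\geq0$ for all $v\in B$. We also have $u.v^*\geq0$ for all $v\in B$:
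\begin{itemize}
\item If $v\in B_1$, this holds because replacing $g$ by $g\sigma_{a_v}$ adds $2\,u.a_v$ to the sum.
\item If $v$ is another tip, it holds because $g(a_v)$ is effective.
\item If $v$ is not a tip, then $B\setminus\{v\}$ is negative semidefinite and $v^*.f>0$, so $v^*$ lies in the closed positive cone.
\end{itemize}
Therefore, every term vanishes in
\[
0=u^2=\sum_{v\in B}(u.v)(u.v^*).
\]
So $u=\sum_v(u.v^*)v$ lies in the span of $J=\{v\in B: u.v=0\}$, and thus in the radical of this span, which has dimension at most $1$. Hence, $u$ is determined by the subset $J\subseteq B$, and $h.f=u.f$ takes only finitely many values.

By Section~\ref{sec:entropy}, every element of infinite order in $\Gamma$ now fixes $f$. So $X$ has zero entropy, and a torsion-free subgroup of finite index in $\Gamma$ embeds into $E_8\rtimes\mathrm{O}(E_8)$. Thus, a subgroup of finite index in $\Aut(X)$ maps onto some $\Z^n$ with finite kernel, and such a group is virtually abelian.
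\end{proof}

\section{Classification}\label{sec:class}

In this section, $f$ is a non-extremal half-fiber class fixed by $\Gamma$, as provided by Proposition~\ref{prop:fixed}. The \emph{degree} of a class is its product with $f$. We look for a half-fiber class of degree $1$ with a large reducible fiber, which will supply most of the required graph.

Let $e$ be a half-fiber class of degree $1$. We call a fiber of $e$ \emph{split} if it has more than one component of positive degree. Since fibers have degree $2$, a split fiber is simple, two of its simple components have degree $1$, and all its other components have degree~$0$.

\begin{lemma}\label{lem:split}
For a half-fiber class $e$ of degree $1$, the following hold:
\begin{enumerate}
\item The components of a non-split fiber lie in $\Q e+\Q V_f$.
\item The class $e$ is extremal and has a split fiber.
\item A split fiber has type $\tA_1$, $\tE_7$ or $\tD_8$. In the last case, its components of degree $1$ lie at opposite ends of the diagram.
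\item Every simple fiber of type $\tA_1$ is split, and no double fiber has type $\tA_3$ or $\tA_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-split fiber has class $2e$, and all but one of its components lie in $V_f$. This gives (1).

Since translations fix $f$, Proposition~\ref{prop:translation}(1) shows that $2x\in V_e$ for all $x\in e^\perp$, so $e$ is extremal. If no fiber were split, then $\Q e+\Q V_f$ would contain $e^\perp$ and $f$, hence all of $L$, and $f$ would be extremal. This proves (2).

Let $m\delta$ be a reducible fiber with root lattice $Q$, and let $H\subseteq Q^\vee/Q$ be the image of $e^\perp$. By Proposition~\ref{prop:translation}(2), the free action of $mH$ on the simple components preserves degrees. As $E_8$ is unimodular, the index of $H$ equals the index of $Q$ in its saturation in $E_8$. The only irreducible root lattices of rank at most $8$ with a proper even overlattice are $A_7$, $A_8$ and $D_8$. So $H=Q^\vee/Q$ in all other cases. For $A_7$ and $A_8$, we have $|H|\geq3$. For $D_8$, the group $H=E_8/D_8$ is generated by a spinor class, which exchanges the two ends of $\tD_8$.

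In a split fiber, $H$ preserves a pair of simple components, so $|H|\leq2$ and $Q\neq E_8$. This gives (3). In a simple fiber of type $\tA_1$, the group $H$ exchanges the two components. In a double fiber, exactly one component has positive degree, and it is simple, so $2H=0$. This gives (4).
\end{proof}

\begin{proposition}\label{prop:large}
Some half-fiber class of degree $1$ has a split fiber of type $\tE_7$ or $\tD_8$.
\end{proposition}

\begin{proof}
Take coordinates at $f$ and put $S=\{s\in E_8: r_s\in\Phi\}$. By Corollary~\ref{cor:T}, we have $S+2E_8=S$. Call two points of $E_8$ \emph{adjacent} if their difference is a root.

\emph{Step 1: if $z\in E_8\setminus S$, then $w(e_z)$ is nef for some $w\in W_f$, and $z$ is adjacent to a point of $S$.}
Choose $e=w(e_z)$ in the $W_f$-orbit of $e_z$ with the least product with an ample class. Then $e.c\geq0$ for all $(-2)$-curves $c$ of degree $0$. If $e.c<0$ for a $(-2)$-curve $c$ of positive degree, then $\sigma_c(e)\in\cI$ has degree $1+(e.c)(c.f)\leq0$. This forces $\sigma_c(e)=f$ and $c=e-f=w(r_z)$, contrary to $z\notin S$. So $e$ is nef. By Lemma~\ref{lem:split}(2), it is orthogonal to a $(-2)$-curve of degree $1$. This curve is $w(r_s)$ for some $s\in S$, and $s$ is adjacent to $z$ by \eqref{eq:products}.

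\emph{Step 2: $S$ contains two adjacent points.}
Suppose not. By Step~1, $S$ is non-empty, and we may move the origin so that $0\in S$. By (E2), all differences of points of $S$ have norm divisible by $4$. So $S$ lies in the preimage $N\subset E_8$ of a maximal totally singular subspace of $E_8/2E_8$. The lattice $N$ has index $16$ and all its norms are divisible by $4$, so $N\cong E_8(2)$ and $N=2N^\vee$. As $N$ contains no root, Step~1 gives $S=N$.

Suppose that $c$ is a $(-2)$-curve of degree $0$, and write $c=\beta+kf$ with $\beta$ a root of $E_8$. Since $\beta\notin2N^\vee$, the number $j=r_s.c=k+s.\beta$ is odd for some $s\in N$. Then $\sigma_c(r_s)=r_{s+j\beta}$ lies in $\Phi$, so $\beta\in N$, which is false. Hence, all $(-2)$-curves have positive degree. Each $r_s$ with $s\in N$ is a sum of $(-2)$-curves and has degree $1$, so it is a $(-2)$-curve.

By (E2), $N$ has $2160$ vectors of norm $8$, of which only $240$ lie in $2E_8$. Choose such a vector $y\notin2E_8$. It can be written in seven ways as $s+s'$ with $s,s'\in N$ orthogonal of norm $4$. For each of them, $r_s.r_{s'}=2$ and $r_s+r_{s'}=2e_{y/2}$, and this class is not in $2L$. So a single fibration has seven double fibers, contradicting (F3).

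\emph{Step 3: the choice of $e$.}
We may now assume that $S$ contains $0$ and a root $\beta$. Since $f$ is not extremal, (E3) provides a root $\alpha\in E_8$ with $\alpha.\beta$ odd and $\alpha\notin\Q V_f$. After a change of sign, $\alpha$ is adjacent to both $0$ and $\beta$. We have $\alpha\notin S$, since otherwise $\sigma_{r_0}(r_\alpha)=\alpha+f$ would lie in $\Phi\cap f^\perp\subseteq V_f$.

Let $e=w(e_\alpha)$ be nef, with $w\in W_f$. By \eqref{eq:products}, the roots $w(r_0),w(r_\beta)\in\Phi$ are orthogonal to $e$ and have product $-1$. So they are supported on the same fiber of $e$, and this fiber is not of type $\tA_1$. If it were not split, then Lemma~\ref{lem:split}(1) would give $r_0\in\Q e_\alpha+\Q V_f$, because $w$ preserves $V_f$. Comparing degrees, we would get $\alpha+2f=e_\alpha-r_0\in\Q V_f$, against the choice of $\alpha$. So the fiber is split, and Lemma~\ref{lem:split}(3) applies.
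\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)~$\Rightarrow$~(2) is trivial, and (3)~$\Rightarrow$~(1) is Theorem~\ref{thm:examples}. Assume (2), and take $f$ as in Proposition~\ref{prop:fixed}. Let $e$ be a half-fiber class of degree $1$ with a split fiber $G$ of type $\tD_8$ or $\tE_7$, and let $v_1,v_2$ be the components of $G$ of degree $1$. The other components form a diagram $\Delta$. In the first case, $\Delta$ is of type $A_7$, and $v_1,v_2$ meet its second and sixth vertex. In the second case, $\Delta$ is of type $E_6$, and $v_1,v_2$ meet the ends of its two long arms.

The diagram $\Delta$ lies in a fiber $G_0$ of $f$, which has at most eight components because $f$ is not extremal. So either $G_0$ is the affine extension of $\Delta$, or it is of type $\tE_7$.

\emph{Case 1: $G_0$ is of type $\tA_7$ or $\tE_6$.}
Let $n$ be its component outside $\Delta$. Each $v_i$ meets $\Delta$ once, in a simple component of $G_0$. If $G_0$ were simple, then $v_1.G_0=2$ would give $v_1.n=1$. The curves $v_1$ and $n$, with the shortest path in $\Delta$ joining them, would form a diagram of type $\tA_3$ or $\tA_5$. Its fundamental cycle has degree $1$, so it would be a half-fiber, contradicting Lemma~\ref{lem:split}(4).

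Hence, $G_0$ is double and $v_1.n=v_2.n=0$. If $\Delta=A_7$, then $n$ and the components of $G$ form the graph of type $\tA_7$. If $\Delta=E_6$, then the extremal class $e$ has a second reducible fiber, of type $\tA_1$. This fiber is double or split, so it has a component $v_3$ of degree $1$. As $v_3$ is disjoint from $G$, we have $v_3.n=1$. Then $n$, $v_3$ and the components of $G$ form the graph of type $\tE_6$.

\emph{Case 2: $G_0$ is of type $\tE_7$.}
Label its components $c_1,\dots,c_7,d_4$ as in the introduction. It has only one subdiagram of type $A_7$ and only one of type $E_6$. In both cases, $v_1$ and $v_2$ meet $c_2$ and $c_6$, and we rename them $d_2$ and $d_6$ accordingly. They have degree $1$, while $c_2$ and $c_6$ have coefficient $2$ in the fundamental cycle. So they meet no other component of $G_0$. We have found the graph $B$ of Section~\ref{sec:examples} for the third type, and only $d_7$ is missing.

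The fundamental cycle $e'$ of the $\tE_7$-diagram $B\setminus\{d_2,c_7\}$ has degree $1$, so it is a half-fiber. By Lemma~\ref{lem:split}(2), $e'$ also has a split fiber, which is of type $\tA_1$ for reasons of rank. Its two components are roots on the affine line
\[
\{\,r\in L\otimes\Q \;:\; r.f=1,\ \ r.v=0\text{ for all } v\in B\setminus\{d_2,c_7\}\,\}.
\]
The direction of this line lies in the negative definite space $\langle e',f\rangle^\perp$, so the line contains no third root. But it contains the root $a_{c_7}=\delta_{c_7}-c_7$ of \eqref{eq:av}. Hence, $a_{c_7}$ is a $(-2)$-curve. It has product $2$ with $c_7$ and is orthogonal to the rest of $B$, so $X$ has type $\tD_6\oplus\tA_1$.
\end{proof}

\end{document}
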